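\documentclass[11pt, twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{notation}[theor]{Notation}
\newtheorem{exam}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\newtheorem{assump}[theor]{Assumption}

\newcommand{\es}{\emptyset}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mbC}{\mathbf{C}}
\newcommand{\mbK}{\mathbf{K}}
\newcommand{\mbX}{\mathbf{X}}
\newcommand{\mbO}{\mathbf{\Omega}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}

\title[Random $l$-colourable structures]
{A short proof of the zero-one law\\ for random $l$-colourable structures}
\author{Claude}
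\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
Koponen proved that almost every finite $l$-colourable relational structure has only one
$l$-colouring up to renaming the colours, that the partition into colour classes is
first-order definable, and that these structures obey a zero-one law.
We give a short, self-contained proof.
The extension axioms for coloured structures are obtained directly for the uniform measure,
by one double counting argument which needs no information about the typical sizes of the
colour classes. Ordinary and strong colourings, and all notions between them, are
treated together.

\smallskip
\noindent
{\em Keywords:} Finite model theory, zero-one law, extension axiom, colouring, switching.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{introduction}

\noindent
In a random relational structure, different elements have independent chances of
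witnessing a given instance of an extension axiom. This is the basis of Fagin's proof \cite{Fag}
of the zero-one law, a law first obtained by Glebskii et al.\ \cite{Gleb}.
The independence is lost when the structure is drawn uniformly from the $l$-colourable ones.
It returns if we condition on a colouring, but then we need to know that the colouring has no
small class. This is not obvious, since the uniform measure weights each colouring by the
number of structures which respect it.

Kolaitis, Pr\"omel and Rothschild \cite{KPR} proved that almost all $l$-colourable graphs have
evenly distributed colours and are uniquely $l$-colourable, and that a zero-one law holds.
Koponen \cite[Theorems~10.3 and~10.4]{Kop} proved definability of the colouring, uniqueness
and the zero-one law for all finite relational vocabularies with arities at least 2, for
ordinary as well as strong colourings. That is the result which we prove again here.
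Her argument first rules out small colour classes, by solving one optimization problem for
ordinary colourings and another for strong colourings, and by comparing numbers of
multichromatic tuples and sets. It also uses two auxiliary structures, each in two versions,
to formulate `$l$-colour compatible extension axioms', which are then shown to yield a complete
theory. Ahlman and Koponen \cite{AK} extended the result to structures with a pregeometry, for
the dimension conditional measure only. Bodirsky and Jahel \cite{BJ} study digraphs with a
homomorphism to a fixed oriented graph; they too begin by locating the typical distribution
of colours, with the Motzkin--Straus theorem and entropy estimates.

The point of this article is that the distribution of colours need not be studied.
Fix an instance of an extension axiom and let $w_s$ be the number of coloured structures in
which it has exactly $s$ witnesses. An element of a largest colour class can be removed and
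put back as a witness, at the cost of a bounded factor in the number of structures.
There are always about $n/l$ such elements, where $n$ is the size of the universe,
but only $s+1$ witnesses to choose from when going back.
So $w_s$ grows rapidly for small $s$, and $w_0$ is negligible.

Section~\ref{preliminaries} fixes the definitions and Section~\ref{results} states the theorem,
which includes the zero-one laws of \cite[Theorems~9.1 and~9.2]{Kop}.
In Section~\ref{proof} we carry out the count just described, define the colour classes
by means of a single complete $l$-partite structure, and then forget the colours.
No axioms for the uncoloured structures are needed, and no result of \cite{Kop} is used.
The theorems of \cite{Kop} about forbidden substructures and pregeometries are
a separate matter, not considered here.

Several ingredients are borrowed. From \cite{Kop} come the definition of `same colour' by the
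existence of a configuration which forces it, and the comparison of coloured and colourable
structures through the factor $l!$. A zero-one law for colourable structures is deduced
from the coloured one also in \cite{AK, BJ}. The double counting is an instance of the
switching method (see \cite{HM}), and Lemma~\ref{monotonicity} is a form of the observation,
familiar from Tur\'an's theorem, that a vertex has more possible edges in a smaller class.
Our interpolation between ordinary and strong colourings follows the $c$-strong colourings of
hypergraphs in \cite{BWY}. What appears to be new is the proof of
Proposition~\ref{extension}.

\section{Preliminaries}\label{preliminaries}

\subsection{Languages, structures and colourings}
We use standard notions from \cite{EF, Hod}. The universe of a structure $\mcM$ is written $M$
and may be empty, $\mcM \uhr A$ is the substructure on $A \subseteq M$, and
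$[n] = \{1, \ldots, n\}$. The following data are fixed throughout.

\begin{assump}\label{assumptions}
(i) $l \geq 2$ is an integer, and $L_{rel}$ is the first-order language with relation symbols
$R_1, \ldots, R_\rho$, where $\rho \geq 1$, of arities $r_1, \ldots, r_\rho \geq 2$.\\
(ii) $I \subseteq [\rho]$. By a \term{structure} we mean an $L_{rel}$-structure in which every
$R_h$ with $h \in I$ is symmetric and irreflexive, that is, invariant under permutations of the
coordinates and true only of tuples with distinct entries.\\
(iii) $t_1, \ldots, t_\rho$ are integers with $2 \leq t_h \leq r_h$, and at least one of them is
at most $l$. We number the symbols so that $t_1 \leq l$.
\end{assump}

\noindent
An \term{$R_h$-cell} on a set $X$ is a pair $(h, z)$, where $z$ is an $r_h$-element subset of $X$
if $h \in I$, and $z \in X^{r_h}$ otherwise. Its \term{support} is the set of elements occurring
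in $z$. A structure with universe $X$ amounts to an arbitrary set of cells on $X$,
which we call its \term{relationships}.

\begin{defin}\label{colourings}
(i) Let $\gamma : X \to [l]$. An $R_h$-cell on $X$ is \term{admissible} for $\gamma$ if $\gamma$
takes at least $t_h$ values on its support.\\
(ii) A map $\gamma : M \to [l]$ is a \term{colouring} of $\mcM$ if all relationships of $\mcM$
are admissible for $\gamma$. Then $\mcM$ is \term{colourable}, $(\mcM, \gamma)$ is a
\term{coloured structure}, and the possibly empty sets $\gamma^{-1}(i)$ are its
\term{colour classes}. Substructures of coloured structures inherit the colours, and embeddings
between coloured structures must preserve them.\\
(iii) $\mbK_n$ is the set of coloured structures with universe $[n]$, and $\mbC_n$ is the set of
colourable structures with universe $[n]$.
\end{defin}

\subsection{Probability measures}
On $\mbK_n$ we consider the uniform measure and the following measure $\delta_n$.
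Colour the elements of $[n]$ uniformly and independently, toss a fair coin for every cell, and
let the relationships be the admissible cells whose coin shows heads.
This is the \term{dimension conditional measure} of \cite{Kop}, which makes the same
choices in stages, ordered by the size of the support.
On $\mbC_n$ we consider the uniform measure and the measure $\delta_n^{\mbC}$ obtained from
$\delta_n$ by forgetting the colouring.
A property holds \term{almost surely} if its probability tends to 1 as $n \to \infty$.

\subsection{Extension properties}

\begin{defin}\label{saturation}
Let $\mcN$ be a coloured structure and let $*$ be a new element.\\
(i) Suppose that $A \subseteq N$ and that $\mcB$ is a coloured structure on $A \cup \{*\}$ with
$\mcB \uhr A = \mcN \uhr A$. An element $v \in N - A$ is a \term{witness} for $\mcB$ if the map
which fixes $A$ pointwise and sends $*$ to $v$ is an embedding of $\mcB$ into $\mcN$.\\
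(ii) $\mcN$ is \term{$k$-saturated} if every such $\mcB$ with $|A| < k$ has a witness.
\end{defin}

\noindent
By adding one element at a time we get:
\begin{itemize}
\item[(E)] If $\mcN$ is $k$-saturated and $\mcB$ is a coloured structure with at most $k$
elements, then every embedding of a (possibly empty) substructure of $\mcB$ into $\mcN$ extends
to an embedding of $\mcB$ into $\mcN$.
\end{itemize}
The next lemma is the usual back-and-forth argument.

\begin{lem}\label{back and forth}
Any two $k$-saturated coloured structures $\mcN$ and $\mcN'$ satisfy the same
$L_{rel}$-sentences of quantifier rank at most $k$.
\end{lem}

\begin{proof}
We show by induction on formulas that, for $p \leq k$, the truth value of a formula of rank at
most $p$ is preserved by every isomorphism $f$ between substructures of $\mcN$ and $\mcN'$ with
at most $k - p$ elements. Atomic formulas and connectives are immediate.
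For $\exists y\, \psi$ we have $p \geq 1$, so by (E) we can add any given element of $N$ to the
domain of $f$, or any given element of $N'$ to its range, and then apply the induction
hypothesis to $\psi$ and $p-1$. Now take $p = k$ and $f$ empty.
\end{proof}

\section{Random $l$-colourable structures}\label{results}

\begin{theor}\label{main theorem}
Under Assumption~\ref{assumptions}, the following hold both for the uniform measure on $\mbC_n$
and for $\delta_n^{\mbC}$.\\
(i) There is an existential $L_{rel}$-formula $\xi(x,y)$ such that, almost surely, for every
colouring $\gamma$ of $\mcM \in \mbC_n$ and all $a, b \in M$,
$$\gamma(a) = \gamma(b) \ \Longleftrightarrow \ \mcM \models \xi(a,b).$$
(ii) Almost surely, $\mcM \in \mbC_n$ has exactly one colouring up to permutation of the
colours.\\
(iii) The probability of every $L_{rel}$-sentence tends to 0 or to 1, and the limit is the same
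for the two measures.
\end{theor}

\begin{exam}
(i) If all $t_h = 2$, then a colouring is a map under which no relationship is monochromatic.
So $\mbC_n$ is the set $\mbC_n^I$ of $l$-colourable structures in \cite{Kop}, and we get
Theorems~10.3, 9.1~(i) and~9.2~(i) of that article.\\
(ii) If $t_h = r_h$ for all $h$, then the entries of each relationship must have pairwise
different colours. So $\mbC_n$ is the set $\mathbf{S}_n^I$ of strongly $l$-colourable structures
in \cite{Kop}, and we get Theorems~10.4, 9.1~(ii) and~9.2~(ii) of that article.
They assume that all arities are at most $l$; here one such arity is enough.
\end{exam}

\section{Proof of Theorem~\ref{main theorem}}\label{proof}

\subsection{Counting witnesses}

\begin{lem}\label{monotonicity}
Let $\mcN$ be a finite coloured structure with colour classes $V_1, \ldots, V_l$, and let
$v \notin N$. Let $e_i$ be the number of coloured structures on $N \cup \{v\}$ which restrict to
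$\mcN$ and give $v$ the colour $i$. If $|V_i| \geq |V_j|$, then $e_i \leq e_j$.
\end{lem}

\begin{proof}
We may assume that $i \neq j$. Let $D_i$ be the set of cells on $N \cup \{v\}$ which have $v$ in
their support and are admissible when $v$ gets the colour $i$. Then $e_i = 2^{|D_i|}$.
Let $\pi$ be a permutation of $N \cup \{v\}$ which exchanges $V_j$ with a subset of $V_i$ and
fixes everything else. Since $\pi$ permutes the cells, it suffices to show that it maps
$D_i - D_j$ into $D_j - D_i$.

Let $c \in D_i - D_j$, and let $\Gamma$ be the set of colours of the elements other than $v$ in
its support. Then $|\Gamma \cup \{i\}| > |\Gamma \cup \{j\}|$, so $j \in \Gamma$ and
$i \notin \Gamma$. The corresponding set for $\pi(c)$ is therefore
$\Gamma' = (\Gamma - \{j\}) \cup \{i\}$. As $|\Gamma' \cup \{j\}| = |\Gamma \cup \{i\}|$ and
$|\Gamma' \cup \{i\}| = |\Gamma \cup \{j\}|$, we get $\pi(c) \in D_j - D_i$.
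\end{proof}

\begin{prop}\label{extension}
Let $k \geq 1$, let $d$ be the number of cells on a set with $k$ elements, and let
$q = 1/(l 2^d)$. For $n \geq kl$, and for both the uniform measure and $\delta_n$, the
probability that $\mcN \in \mbK_n$ is not $k$-saturated is at most
$$\varepsilon_n = 2^d (nl)^k (1+q)^{k - n/l},$$
which tends to 0 as $n \to \infty$.
\end{prop}

\begin{proof}
Let $m = \lceil n/l \rceil - k$. Fix $A \subseteq [n]$ with $|A| < k$ and a coloured structure
$\mcB$ on $A \cup \{*\}$, and let
$$\mbO = \{\mcN \in \mbK_n : \mcN \uhr A = \mcB \uhr A\}.$$
There are at most $n^k$ choices of $A$, and for each at most $l^k 2^d$ choices of $\mcB$.
So it suffices to show that the probability that $\mcN$ lies in $\mbO$ and has no witness for
$\mcB$ is at most $(1+q)^{-m}$.

For $\delta_n$, conditionally on $\mbO$, each $v \in [n] - A$ is a witness if its colour and at
most $d$ coins come out right. These events are independent and have probability at least $q$,
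which gives the bound $(1-q)^{n - |A|} \leq (1+q)^{-m}$.

Now consider the uniform measure. Let $w_s$ be the number of $\mcN \in \mbO$ with exactly $s$
witnesses. We claim that
\begin{equation}\label{switching}
(s+1)\, w_{s+1} \ \geq \ q\,(m - s)\, w_s \qquad \text{for } 0 \leq s < m.
\end{equation}
By induction this gives $w_s \geq \binom{m}{s} q^s w_0$ for $s \leq m$, and summing over $s$
gives $|\mbK_n| \geq (1+q)^m w_0$, as required.

It remains to prove~\eqref{switching}. Let $j$ be the colour of $*$ in $\mcB$. Call
$v \in [n] - A$ \term{movable} in $\mcN$ if $v$ has colour $j$ or the colour class of $v$ is
strictly larger than the class of colour $j$. Take a largest colour class of $\mcN$, choosing
that of colour $j$ if possible. All its elements outside $A$ are movable, so every $\mcN$ has at
least $m$ movable elements.

Consider the pairs $(\mcN, v)$ such that $\mcN \in \mbO$, $v \in [n] - A$, and $\mcN$ has exactly
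$s$ witnesses other than $v$. The element $v$ is a witness in exactly $(s+1) w_{s+1}$ of these
pairs. It is movable in at least $(m-s) w_s$ of them, since we may take any $\mcN \in \mbO$ with
$s$ witnesses and any movable $v$ which is not a witness.

Group the pairs according to $v$ and $\mcN^- = \mcN \uhr ([n] - \{v\})$. Membership in $\mbO$ and
the witnesses other than $v$ are determined by $\mcN^-$, so a group consists of {\em all}
extensions of $\mcN^-$ by the element $v$. Fix a group, and define $V_i$ and $e_i$ from $\mcN^-$
as in Lemma~\ref{monotonicity}.
\begin{itemize}
\item[(a)] If $v$ is movable and has colour $i$, then $i = j$ or $|V_i| + 1 > |V_j|$.
In both cases $|V_i| \geq |V_j|$, so $e_i \leq e_j$ by Lemma~\ref{monotonicity}.
Hence $v$ is movable in at most $l e_j$ pairs of the group.
\item[(b)] The $e_j$ extensions in which $v$ has colour $j$ arise by deciding freely, for each
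admissible cell with $v$ in its support, whether it is a relationship. For $v$ to be a witness,
the at most $d$ decisions about cells on $A \cup \{v\}$ must copy $\mcB$. This is possible,
because $\mcB$ is a coloured structure which agrees with $\mcN^-$ on $A$.
Hence $v$ is a witness in at least $2^{-d} e_j$ pairs of the group.
\end{itemize}
Since $2^{-d} e_j = q \cdot l e_j$, summing over the groups proves~\eqref{switching}.
\end{proof}

\subsection{Defining the colour classes}

\begin{notation}
(i) Write $r = r_1$ and $t = t_1$, so that $2 \leq t \leq \min(r, l)$.\\
(ii) Let $T = [l] \times [lr]$, let $\tau : T \to [l]$ be the first projection, and let
$T_i = \tau^{-1}(i)$. Let $\mcT$ be the structure on $T$ whose relationships are all the cells
admissible for $\tau$.\\
(iii) Let $\xi(x,y)$ be an existential $L_{rel}$-formula saying that either $x = y$, or some
embedding of $\mcT$ sends $(1,1)$ to $x$ and $(1,2)$ to $y$.
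\end{notation}

\begin{lem}\label{T}
The colourings of $\mcT$ are exactly the maps $\sigma \circ \tau$, where $\sigma$ is a
permutation of $[l]$.
\end{lem}

\begin{proof}
These maps are clearly colourings. Conversely, let $\gamma$ be a colouring of $\mcT$.
By the pigeonhole principle, each $T_j$ has a subset $U_j$ with $r$ elements on which $\gamma$
has a constant value $\sigma(j)$. Let $a \in T_i$ and $j \neq i$. Form a set of $r$ elements by
taking $a$, together with $r - t + 1$ elements of $U_j$ and one element from each of $t - 2$
parts other than $T_i$ and $T_j$. This set meets $t$ parts, so it supports an
$R_1$-relationship of $\mcT$, and $\gamma$ must take at least $t$ values on it.
This forces $\gamma(a) \neq \sigma(j)$.
Taking $a \in U_i$ shows that $\sigma$ is injective, hence a permutation.
For arbitrary $a \in T_i$, the only value left for $\gamma(a)$ is then $\sigma(i)$.
\end{proof}

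\begin{lem}\label{definability}
Suppose that $(\mcM, \gamma)$ is $k$-saturated, where $k \geq |T|$, and let $\gamma'$ be any
colouring of $\mcM$. Then $\gamma' = \sigma \circ \gamma$ for a permutation $\sigma$ of $[l]$,
and for all $a, b \in M$ we have $\gamma'(a) = \gamma'(b)$ if and only if
$\mcM \models \xi(a,b)$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{implications}
\gamma(a) = \gamma(b) \ \Longrightarrow \ \mcM \models \xi(a,b)
\ \Longrightarrow \ \gamma'(a) = \gamma'(b).
\end{equation}
This is trivial if $a = b$, so let $a \neq b$. If $\gamma(a) = \gamma(b)$, colour $\mcT$ so that
$T_1$ gets this colour. A monochromatic set carries no relationships, so $(1,1) \mapsto a$,
$(1,2) \mapsto b$ is an embedding of a coloured substructure of $\mcT$ into $(\mcM, \gamma)$.
By (E) it extends to $\mcT$, so $\mcM \models \xi(a,b)$.
The second implication follows from Lemma~\ref{T}, since $\gamma' \circ f$ is a colouring of
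$\mcT$ for every embedding $f : \mcT \to \mcM$.

By~\eqref{implications}, $\gamma' = \sigma \circ \gamma$ for some map $\sigma : [l] \to [l]$.
By (E) there is an embedding $f : \mcT \to \mcM$, and by Lemma~\ref{T} the map $\gamma' \circ f$
is onto $[l]$. Hence $\sigma$ is a permutation, and the three statements
in~\eqref{implications} are equivalent.
\end{proof}

\subsection{Forgetting the colours}
Fix $k \geq |T|$, let $\varepsilon_n$ be as in Proposition~\ref{extension}, and let $n \geq kl$
be so large that $\varepsilon_n < 1$. Let $\mbX_n$ be the set of $\mcM \in \mbC_n$ such that
$(\mcM, \gamma)$ is $k$-saturated for some colouring $\gamma$.
Proposition~\ref{extension} gives $\delta_n^{\mbC}(\mbX_n) \geq 1 - \varepsilon_n$ at once.
For the uniform measure, note that each member of $\mbC_n - \mbX_n$ underlies a coloured
structure which is not $k$-saturated, while each member of $\mbX_n$ has at most $l!$ colourings,
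by Lemma~\ref{definability}. Thus Proposition~\ref{extension} gives
\begin{equation}\label{transfer}
|\mbC_n - \mbX_n| \leq \varepsilon_n |\mbK_n| \qquad \text{and} \qquad
(1 - \varepsilon_n) |\mbK_n| \leq l!\, |\mbX_n| \leq l!\, |\mbC_n|,
\end{equation}
so that
$$\frac{|\mbC_n - \mbX_n|}{|\mbC_n|} \ \leq \
\frac{l!\, \varepsilon_n}{1 - \varepsilon_n} \ \to \ 0 \quad \text{as } n \to \infty.$$
Hence $\mcM \in \mbX_n$ almost surely, for both measures. Parts (i) and (ii) of the theorem now
follow from Lemma~\ref{definability}. For part (iii), given a sentence $\varphi$, choose $k$ to
be also at least the quantifier rank of $\varphi$. By Lemma~\ref{back and forth}, $\varphi$ has
the same truth value in all members of $\bigcup_n \mbX_n$. Its probability therefore tends to 1
for both measures or to 0 for both. This proves Theorem~\ref{main theorem}.
\hfill $\square$

\begin{rem}
(i) The bound $\varepsilon_n$ shows that each limit in Theorem~\ref{main theorem} is approached
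exponentially fast.

(ii) As in \cite{Kop}, the almost sure theory is countably categorical. Indeed, finite coloured
structures are closed under substructures and can be amalgamated by taking unions. So they have
a Fra\"{\i}ss\'e limit, which is countably categorical and $k$-saturated for all $k$, and whose
reduct to $L_{rel}$ is again countably categorical \cite[Chapter~7]{Hod}.
By Lemma~\ref{back and forth}, this reduct is a model of the almost sure theory.

(iii) That all colour classes have linear size is now a by-product.
Apply~\eqref{switching} with $A = \es$, so that the witnesses are the elements of colour $j$.
It gives $w_{s+1} \geq 2 w_s$ when $s + 1 \leq qm/4$. With $u = \lfloor qm/8 \rfloor$ we get
$w_s \leq 2^{-u} w_{s+u}$ for $s \leq u$, so $w_0 + \ldots + w_u \leq 2^{-u} |\mbK_n|$.
By~\eqref{transfer}, the proportion of $\mcM \in \mbC_n$ which have a colouring with a class of
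size at most $u$ is $O(2^{-u})$. The auxiliary Theorem~10.5 of \cite{Kop} gives a faster rate of
decay for such proportions; we neither need nor reprove that rate.
\end{rem}

\end{document}
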